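\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\jb}[1]{\langle #1\rangle}
\allowdisplaybreaks

\title[Sharp Lieb--Thirring inequality at finite coupling]{The sharp Lieb--Thirring inequality for interacting systems at finite coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Lieb--Thirring inequalities in which a repulsive interaction takes the place of the Pauli principle. The optimal constant is known to approach the one-body Gagliardo--Nirenberg constant as the coupling tends to infinity. We prove that the two constants are equal above a finite critical coupling. This holds in every dimension $d$, for every power $s>0$ of the Laplacian, for pair and nearest-neighbor interactions, and also with a critical Hardy potential. For $0<s\le 1$, the critical nearest-neighbor coupling is asymptotic to $(d/2)^{2s}$ as $d\to\infty$.
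\end{abstract}
\maketitle

\section{Introduction}

The Lieb--Thirring inequality \cite{LT} bounds the kinetic energy of $N$ fermions from below in terms of their density, with a constant that does not depend on $N$. For a normalized $\Psi\in L^2(\R^{dN})$, the density is
$$
\rho_\Psi(x)=\sum_{i=1}^N\int_{\R^{d(N-1)}}|\Psi(x_1,\dots,x_{i-1},x,x_{i+1},\dots,x_N)|^2\prod_{j\ne i}dx_j ,
$$
and the kinetic operator $\sum_i(-\Delta_{x_i})^s$ controls $\int\rho_\Psi^{1+2s/d}$. For one particle the best constant is the Gagliardo--Nirenberg constant
$$
C_{\rm GN}(s,d)=\inf_{\substack{u\in H^s(\R^d)\\ \|u\|_{2}=1}}\frac{\langle u,(-\Delta)^su\rangle}{\int_{\R^d}|u|^{2(1+2s/d)}} .
$$

Product states show that no bound uniform in $N$ survives if antisymmetry is simply dropped. It can be restored by making the particles repel each other. For every $\lambda>0$ and every normalized $\Psi\in H^s(\R^{dN})$, $N\ge2$, of arbitrary symmetry,
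\begin{equation}\label{eq:pair}
\Big\langle\Psi,\Big(\sum_{i=1}^N(-\Delta_{x_i})^s+\sum_{i<j}\frac{\lambda}{|x_i-x_j|^{2s}}\Big)\Psi\Big\rangle\ge C_{\rm LT}(s,d,\lambda)\int_{\R^d}\rho_\Psi^{1+2s/d}
\end{equation}
with $C_{\rm LT}>0$. This is due to Lundholm, Portmann and Solovej \cite{LPS} for $s=1$ and to Lundholm, Nam and Portmann \cite{LNP} for all $s>0$. Duong and Nam \cite{DN} showed that it is enough for each particle to feel its nearest neighbor: with $\delta_i=\min_{j\ne i}|x_i-x_j|$,
\begin{equation}\label{eq:nn}
\Big\langle\Psi,\sum_{i=1}^N\Big((-\Delta_{x_i})^s+\frac{\lambda}{\delta_i^{2s}}\Big)\Psi\Big\rangle\ge K_{\rm LT}(s,d,\lambda)\int_{\R^d}\rho_\Psi^{1+2s/d}.
\end{equation}
Throughout, $C_{\rm LT}$ and $K_{\rm LT}$ denote the largest constants for which these inequalities hold for all $N\ge2$ and all $\Psi$. Neither exceeds $C_{\rm GN}$.

K\"ogler and Nam \cite{KN} proved that $C_{\rm LT}\to C_{\rm GN}$ as $\lambda\to\infty$, confirming a conjecture from \cite{LNP}. The strongest general result we know is the estimate
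\begin{equation}\label{eq:DN}
K_{\rm LT}(s,d,\lambda)\ge C_{\rm GN}(s,d)-C\lambda^{-k_1}\qquad\text{for large }\lambda
\end{equation}
of Duong and Nam \cite{DN}. Here $k_1>0$, and $k_1=\min\{\frac13,\frac2{3d}\}$ when $s=1$. They asked for the sharp power of $\lambda$. Equality at finite $\lambda$ seems to be known only for $d=s=1$. In that case the problem reduces to the fermionic one (see \cite{Gir} and \cite[Section 2.1]{KN}), which Read and Schulz \cite{RS} have recently solved.

In this paper we show that the error term in \eqref{eq:DN} can be removed altogether, for all $d$ and $s$, as soon as $\lambda$ exceeds a threshold that depends only on $d$ and $s$. The same is true for the Hardy--Lieb--Thirring inequality. For $s\le1$ we also bound the threshold explicitly, and we find the leading term of the nearest-neighbor threshold in high dimensions.

\section{Main results}

\subsection{Lieb--Thirring inequality at finite coupling}

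\begin{theorem}[Sharp Lieb--Thirring constant]\label{thm:1}
For every $d\ge1$ and $s>0$ there is $\Lambda=\Lambda(s,d)<\infty$ such that
$$
K_{\rm LT}(s,d,\lambda)=C_{\rm GN}(s,d)\quad\text{for }\lambda\ge\Lambda,\qquad
C_{\rm LT}(s,d,\lambda)=C_{\rm GN}(s,d)\quad\text{for }\lambda\ge2\Lambda .
$$
\end{theorem}

Remarks:
\begin{itemize}
\item[1.] A threshold is needed in general. If $2s\le d$, then $C_{\rm LT}\to0$ as $\lambda\to0$ \cite{LNP,LLN}, and $K_{\rm LT}(s,d,\lambda)\le C_{\rm LT}(s,d,2\lambda)$.

\item[2.] For $0<s\le1$ one may take $\Lambda=(2e^2d(d+4))^s+2(4\pi^2d)^s$; see Section~\ref{sec:thm3}.

\item[3.] Let $\delta_{i,k}$ be the distance from $x_i$ to its $k$-th nearest neighbor, with $\delta_{i,k}=\infty$ if $N\le k$. We prove more generally that, with the same $\Lambda$ for all $k,N\ge1$,
\begin{equation}\label{eq:kth}
\Big\langle\Psi,\sum_{i=1}^N\Big((-\Delta_{x_i})^s+\frac{\Lambda}{\delta_{i,k}^{2s}}\Big)\Psi\Big\rangle\ge \frac{C_{\rm GN}}{k^{2s/d}}\int_{\R^d}\rho_\Psi^{1+2s/d}.
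\end{equation}
The states $u^{\otimes k}$ show that this constant is sharp for every $k$.
\end{itemize}

\subsection{Hardy--Lieb--Thirring inequality at finite coupling}
For $2s<d$, the sharp Hardy inequality \cite{Her} reads
$$
(-\Delta)^s\ge\frac{\mathcal C_{s,d}}{|x|^{2s}},\qquad \mathcal C_{s,d}=2^{2s}\,\frac{\Gamma((d+2s)/4)^2}{\Gamma((d-2s)/4)^2}.
$$
Define $C_{\rm HGN}$, $C_{\rm HLT}$, $K_{\rm HLT}$ in the same way as $C_{\rm GN}$, $C_{\rm LT}$, $K_{\rm LT}$, with $(-\Delta)^s-\mathcal C_{s,d}|x|^{-2s}$ in place of $(-\Delta)^s$. One has $C_{\rm HGN}>0$ by \cite{Fr}.

\begin{theorem}[Sharp Hardy--Lieb--Thirring constant]\label{thm:2}
For $0<2s<d$ there is $\Lambda=\Lambda(s,d)<\infty$ such that
$$
K_{\rm HLT}(s,d,\lambda)=C_{\rm HGN}(s,d)\quad\text{for }\lambda\ge\Lambda,\qquad
C_{\rm HLT}(s,d,\lambda)=C_{\rm HGN}(s,d)\quad\text{for }\lambda\ge2\Lambda .
$$
\end{theorem}

This strengthens the convergence proved in \cite[Theorem 2]{KN} and the power-law rate in \cite[Theorem~2 and the following results]{DN}.

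\subsection{The critical coupling}
Let $\lambda_c(s,d)$ be the infimum of all $\lambda>0$ with $K_{\rm LT}(s,d,\lambda)=C_{\rm GN}(s,d)$. It is finite by Theorem~\ref{thm:1}.

\begin{theorem}[High dimensions]\label{thm:3}
Fix $0<s\le1$. As $d\to\infty$,
$$
\lambda_c(s,d)=(1+o(1))\,(d/2)^{2s}.
$$
Moreover, uniformly in $\lambda\in(0,\infty)$,
\begin{align*}
K_{\rm LT}(s,d,\lambda)&=(1+o(1))\,C_{\rm GN}(s,d)\,\min\{1,(2/d)^{2s}\lambda\},\\
C_{\rm LT}(s,d,\lambda)&=(1+o(1))\,C_{\rm GN}(s,d)\,\min\{1,\lambda^{2s/d}\}.
\end{align*}
\end{theorem}

Remarks:
\begin{itemize}
\item[1.] The lower bound on $\lambda_c$ is explicit and holds for all $0<2s<d$:
\begin{equation}\label{eq:lminus}
\lambda_c(s,d)\ge\lambda_-:=\frac{\Gamma(d/2+s)}{\Gamma(d/2-s)\,\Gamma(1-2s/d)} .
\end{equation}

\item[2.] We do not determine $\lambda_c$ in a fixed dimension. In particular, apart from the case $d=s=1$, where $\lambda_c=0$ by \cite{RS}, we do not know whether it vanishes when $2s>d$. The critical coupling for the pair interaction is at most $2\lambda_c$, but its growth in $d$ is left open.
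\end{itemize}

\subsection{Proof strategy}
The proofs in \cite{KN,DN} cover the support of $\rho_\Psi$ by sets whose mass may be slightly larger than one, and they spend a small fraction of the kinetic energy on localization. Both steps lose something at finite $\lambda$. We keep their division into local uncertainty and local exclusion, but we work with an external potential $V$ dual to $\rho_\Psi$, as Lieb and Thirring did.

\begin{itemize}
\item \emph{Exclusion.} We freeze all particles but one, and we charge that particle only with the integral of $V^{1+d/2s}$ over its own Voronoi cell. The cells are disjoint, so summing over the particles loses nothing. Frozen particles and Voronoi cells are classical tools \cite{Dy,LYau,LYng}. Here the relevant cell moves with the unfrozen particle.

\item \emph{Uncertainty.} This reduces the problem to a one-body inequality with the sharp constant, whose error must be a multiplication operator. For $s>1$ the localization error contains derivatives, which the interaction cannot absorb. We therefore localize only a ground state, and we cut it off in a shell where $V$ is small. In that shell a Caccioppoli-type argument bounds derivatives by a weighted $L^2$ norm, uniformly in $V$.

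\item \emph{Critical coupling.} The natural sliding partition of unity (compare \cite{Li-int}) gives the right order $d^{2s}$, but not the right constant. We obtain the constant from a partition adapted to the function being localized, built by the symmetric scaling of a kernel in the manner of Schr\"odinger and Sinkhorn \cite{Si}.
\end{itemize}

Sections~\ref{sec:unc} and~\ref{sec:exc} treat uncertainty and exclusion. Theorems~\ref{thm:1} and~\ref{thm:2} are proved in Section~\ref{sec:thm12}, and Theorem~\ref{thm:3} in Section~\ref{sec:thm3}.

We use the conjugate exponents $p=1+\frac d{2s}$ and $q=1+\frac{2s}d$. We write $\E[f,g]=\langle f,(-\Delta)^sg\rangle$, $\E[f]=\E[f,f]$, $B_r=B(0,r)$, $\jb\xi=(1+|\xi|^2)^{1/2}$ and $\|f\|_{H^t}=\|\jb\xi^t\widehat f\,\|_2$. Constants denoted by $C$ depend only on $s$ and $d$.

\section{Local uncertainty}\label{sec:unc}

To treat Theorems~\ref{thm:1} and~\ref{thm:2} together, let $(\alpha,G)$ be either $(0,C_{\rm GN})$ or, if $2s<d$, $(\mathcal C_{s,d},C_{\rm HGN})$. Put $L=\sup_{z\ge0}(z-Gz^q)$. By scaling,
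\begin{equation}\label{eq:young}
vz\le Gz^q+Lv^p\quad\text{for }v,z\ge0,\qquad\text{with equality if } v=qGz^{q-1}.
\end{equation}
Let $V\ge0$, and let $0\le U\le\alpha|x-x_0|^{-2s}$ for some $x_0\in\R^d$. If $f\in H^s(\R^d)$ vanishes outside a set $A$, then \eqref{eq:young} with $z=|f|^2/\|f\|_2^2$ and the definition of $G$ give
\begin{equation}\label{eq:dualGN}
\E[f]-\int(U+V)|f|^2\ge-L\,\|f\|_2^2\int_AV^p .
\end{equation}

We call $\delta:\R^d\to(0,\infty)$ a \emph{length function} if it is $1$-Lipschitz and $\inf\delta>0$. Given $V$, we set
$$
W_\delta(x)=\int_{\{y:\,|x-y|<\delta(y)\}}V(y)^p\,dy .
$$
The main result of this section localizes \eqref{eq:dualGN} without changing $L$.

\begin{lemma}[Sharp local uncertainty principle]\label{lem:LUP}
There is $\Lambda=\Lambda(s,d)<\infty$ such that for every length function $\delta$ and every $0\le V\in L^p\cap L^\infty(\R^d)$,
\begin{equation}\label{eq:LUP}
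(-\Delta)^s-\frac{\alpha}{|x|^{2s}}+\frac{\Lambda}{\delta(x)^{2s}}\ge V-LW_\delta
\end{equation}
as quadratic forms on $H^s(\R^d)$.
\end{lemma}

The proof needs two auxiliary lemmas. For real $\phi\in C_c^\infty(\R^d)$ and $u\in H^s(\R^d)$, define
$$
D_\phi[u]=\E[\phi u]-\re\E[\phi^2u,u],\qquad
\mathcal N(\phi)=\int\jb\xi^{2s}|\widehat\phi(\xi)|\,d\xi,\qquad
m(u)=\int\frac{|u(x)|^2\,dx}{(1+|x|)^{d+2s}} .
$$
Peetre's inequality $\jb\xi\le\sqrt2\jb{\xi-\eta}\jb\eta$ and Young's inequality give
\begin{equation}\label{eq:mult}
\|\phi u\|_{H^s}\le C\mathcal N(\phi)\|u\|_{H^s}.
\end{equation}
The first lemma says that $D_\phi[u]$ involves derivatives of $u$ only near the set where $\phi$ varies.

\begin{lemma}[Localization error]\label{lem:comm}
Let $t=\max\{s-1,0\}$ and $0<h\le1$. Let $\phi,\psi\in C_c^\infty(B_2;[0,1])$ with $\psi=1$ on the $h$-neighborhood of $\supp\nabla\phi$. Then for all $u\in H^s(\R^d)$,
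$$
|D_\phi[u]|\le C\mathcal N(\phi)\,\|\phi\psi u\|_{H^s}\|\psi u\|_{H^t}+Ch^{-2s}m(u).
$$
\end{lemma}

\begin{proof}
By density we may assume $u\in C_c^\infty(\R^d)$. Put $v=\psi u$.

\medskip\noindent{\bf Step 1: Bound on $D_\phi[v]$.} We have
\begin{equation}\label{eq:symbol}
\big||\xi|^{2s}-|\eta|^{2s}\big|\le C\jb{\xi-\eta}^{2s}\jb\xi^s\jb\eta^t .
\end{equation}
Indeed, for $2s\le1$ the left side is at most $|\xi-\eta|^{2s}$. For $2s>1$, the mean value theorem and Peetre's inequality bound it by $C\jb{\xi-\eta}^{2s}\min\{\jb\xi,\jb\eta\}^{2s-1}$, and $2s-1\le s+t$. Since
$$
D_\phi[v]=(2\pi)^{-d/2}\re\iint\overline{\widehat{\phi v}(\xi)}\,\big(|\xi|^{2s}-|\eta|^{2s}\big)\,\widehat\phi(\xi-\eta)\,\widehat v(\eta)\,d\xi\, d\eta,
$$
the bound \eqref{eq:symbol} and Young's inequality give $|D_\phi[v]|\le C\mathcal N(\phi)\|\phi v\|_{H^s}\|v\|_{H^t}$.

\medskip\noindent{\bf Step 2: The remainder.} Away from the diagonal, the distributional kernel of $(-\Delta)^s$ is a constant multiple of $|x-y|^{-d-2s}$; the constant is zero for integer $s$. The difference $D_\phi[u]-D_\phi[v]$ is the pairing of this kernel with $-\frac12F(x,y)\overline{u(x)}u(y)$, where
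$$
F(x,y)=(\phi(x)-\phi(y))^2\,(1-\psi(x)\psi(y))\in[0,1].
$$
If $|x-y|<h$ and $\phi(x)\ne\phi(y)$, then the segment $[x,y]$ meets $\supp\nabla\phi$, so that $\psi(x)=\psi(y)=1$. Hence $F=0$ for $|x-y|<h$. Also $F=0$ unless $x$ or $y$ lies in $B_2$. Therefore
\[
|D_\phi[u]-D_\phi[v]|\le C\iint_{x\in B_2,\ |x-y|\ge h}\frac{|u(x)|^2+|u(y)|^2}{|x-y|^{d+2s}}\,dx\,dy\le Ch^{-2s}m(u).\qedhere
\]
\end{proof}

In the second lemma it is essential that the constant does not depend on the potentials.

\begin{lemma}[Estimate for solutions]\label{lem:sol}
Let $B=B(z,2r)$ and $\mu\ge0$. Let $U,V,P$ be bounded real functions with $0\le U\le\alpha|x-x_0|^{-2s}$ for some $x_0$, with $V\ge0$, and with
$$
P\ge\mu+L\int_BV^p\quad\text{on }B .
$$
Suppose that $u\in H^s(\R^d)$ satisfies
\begin{equation}\label{eq:EL}
\E[\phi^2u,u]+\int(P-U-V)\phi^2|u|^2=0\qquad\text{for all real }\phi\in C_c^\infty(B).
\end{equation}
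Then
$$
\mu\int_{B(z,r)}|u|^2\le Cr^d\int_{\R^d}\frac{|u(y)|^2}{(r+|y-z|)^{d+2s}}\,dy .
$$
\end{lemma}

\begin{proof}
Replace $u$ by $u(z+r\,\cdot)$, $V$ by $r^{2s}V(z+r\,\cdot)$, likewise $U$ and $P$, and $\mu$ by $r^{2s}\mu$. Since $2sp-d=2s$, the hypotheses are preserved. We may thus assume $z=0$, $r=1$, and also $m(u)=1$. We must show $\mu\int_{B_1}|u|^2\le C$. Put $w=\int_{B_2}V^p$. By \eqref{eq:EL},
\begin{equation}\label{eq:D}
D_\phi[u]=\E[\phi u]+\int(P-U-V)|\phi u|^2\qquad\text{for real }\phi\in C_c^\infty(B_2).
\end{equation}

\medskip\noindent{\bf Step 1: Choice of a shell.} Divide $\{1<|x|<2\}$ into $M=\lceil2^p\rceil+3$ concentric shells of width $1/M$. At most three of them are at distance less than $1/M$ from $x_0$. Among the others there is a shell $A=\{||x|-R|<\sigma\}$, where $\sigma=1/(2M)$, such that
$$
\int_A(2V)^p\le w,\qquad U\le\alpha M^{2s}\ \text{ on }A .
$$
Let $\phi\in C_c^\infty(A;[0,1])$. Applying \eqref{eq:dualGN} with $(0,2V)$ in place of $(U,V)$, we get
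$$
\int V|\phi u|^2\le\tfrac12\E[\phi u]+\tfrac12Lw\|\phi u\|_2^2 .
$$
As $P\ge Lw$ on $A$, \eqref{eq:D} yields $D_\phi[u]\ge\frac12\E[\phi u]-\alpha M^{2s}\|\phi u\|_2^2$. Since $\|\phi u\|_2^2\le Cm(u)=C$, we conclude that
\begin{equation}\label{eq:cacc}
\|\phi u\|_{H^s}^2\le C|D_\phi[u]|+C .
\end{equation}

\medskip\noindent{\bf Step 2: Regularity in the shell.} For $j\ge0$ let $\sigma_j=\sigma(1-2^{-j-1})$ and $h_j=\sigma2^{-j-3}$, so that $\sigma_{j+1}=\sigma_j+2h_j$. Choose $\phi_j\in C_c^\infty(A;[0,1])$ equal to $1$ for $||x|-R|\le\sigma_j$ and to $0$ for $||x|-R|\ge\sigma_j+h_j$, with derivatives of order $n$ of size $O(2^{nj})$. Then
$$
\mathcal N(\phi_j)+h_j^{-2s}\le C2^{bj}\qquad\text{for some }b=b(s,d).
$$

Let $a_j=\|\phi_ju\|_{H^s}$ and $\theta=t/s\in[0,1)$. By interpolation, $\|\phi_{j+1}u\|_{H^t}\le C(1+a_{j+1})^\theta$. We combine \eqref{eq:cacc} with Lemma~\ref{lem:comm} for $(\phi,\psi,h)=(\phi_j,\phi_{j+1},h_j)$. Since $\phi_j\phi_{j+1}=\phi_j$, this gives $a_j^2\le C2^{bj}\big(a_j(1+a_{j+1})^\theta+1\big)$, and hence
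$$
1+a_j\le C2^{bj}(1+a_{j+1})^\theta .
$$
Taking logarithms and iterating, we find
$$
\log(1+a_0)\le C\sum_{j=0}^{n-1}(1+j)\theta^j+\theta^n\log(1+a_n).
$$
By \eqref{eq:mult}, $a_n\le C2^{bn}\|u\|_{H^s}$, so the last term tends to zero as $n\to\infty$. Therefore $a_0\le C$.

\medskip\noindent{\bf Step 3: Cutting off in the shell.} Fix $\chi\in C_c^\infty(B_2;[0,1])$ equal to $1$ for $|x|\le R-\sigma/4$ and to $0$ for $|x|\ge R+\sigma/4$, with $\mathcal N(\chi)\le C$. By \eqref{eq:D}, \eqref{eq:dualGN} and $P\ge\mu+Lw$,
$$
D_\chi[u]\ge\mu\|\chi u\|_2^2\ge\mu\int_{B_1}|u|^2 .
$$
On the other hand, Lemma~\ref{lem:comm} with $(\phi,\psi,h)=(\chi,\phi_0,\sigma/4)$ and \eqref{eq:mult} give $D_\chi[u]\le Ca_0^2+C\le C$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:LUP}]
Suppose that \eqref{eq:LUP} fails for some $\Lambda>0$, $\delta$ and $V$. We show that $\Lambda\le C$.

By monotone convergence there is $n$ such that, with $U=\min\{\alpha|x|^{-2s},n\}$, the form
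$$
Q[u]=\E[u]+\int\big(\Lambda\delta^{-2s}+LW_\delta-U-V\big)|u|^2
$$
takes a negative value. All potentials in $Q$ are bounded. By density, $Q$ takes a negative value on the space $X$ of functions in $H^s(\R^d)$ supported in some fixed closed ball. The embedding $X\subset L^2$ is compact, so $Q$ has an $L^2$-normalized minimizer $u\in X$, with $Q[u]=-E<0$. Testing the Euler--Lagrange equation with $\phi^2u\in X$ gives \eqref{eq:EL} for every real $\phi\in C_c^\infty(\R^d)$, with
$$
P=\Lambda\delta^{-2s}+LW_\delta+E .
$$

Let $z\in\R^d$ and $r=r(z)=\delta(z)/6$. For $x,y\in B=B(z,2r)$ we have $|x-y|<4r<\delta(y)$ and $\delta(x)<8r$. Thus $P\ge\Lambda(8r)^{-2s}+L\int_BV^p$ on $B$, and Lemma~\ref{lem:sol} gives
$$
\frac{\Lambda}{r(z)^{d+2s}}\int_{B(z,r(z))}|u(y)|^2\,dy\le C\int_{\R^d}\frac{|u(y)|^2}{(r(z)+|y-z|)^{d+2s}}\,dy .
$$
We integrate over $z$, using that $r$ is $\frac16$-Lipschitz. On the left, every $z$ with $|z-y|<r(y)/2$ satisfies $|z-y|<r(z)<2r(y)$. On the right, $r(z)+|y-z|\ge r(y)+\frac56|y-z|$. We obtain
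$$
\Lambda\int\frac{|u(y)|^2}{r(y)^{2s}}\,dy\le C\int\frac{|u(y)|^2}{r(y)^{2s}}\,dy .
$$
The integral is positive and finite, so $\Lambda\le C$.
\end{proof}

\section{Local exclusion}\label{sec:exc}

Fix $k\ge1$ and a configuration $(x_1,\dots,x_N)$. Let $\ell_i(y)$ be the $k$-th smallest of the numbers $|y-x_j|$, $j\ne i$, with $\ell_i=\infty$ if $N\le k$. The function $\ell_i$ does not depend on $x_i$, it is $1$-Lipschitz when $N>k$, and $\ell_i(x_i)=\delta_{i,k}$. Define
$$
\Omega_i=\{y\in\R^d:\ |y-x_i|<\ell_i(y)\}.
$$
For $k=1$ this is the open Voronoi cell of $x_i$. Our exclusion principle is the bound
\begin{equation}\label{eq:cells}
\sum_{i=1}^N\one_{\Omega_i}\le k .
\end{equation}
To prove it, suppose that $y$ lies in $k+1$ of the sets. Among the corresponding points let $x_i$ be one farthest from $y$. Then $\ell_i(y)\le|y-x_i|$, which contradicts $y\in\Omega_i$.

\begin{lemma}[From one particle to many]\label{lem:many}
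Suppose that \eqref{eq:LUP} holds with a constant $\Lambda$ for all length functions $\delta$ and all $0\le V\in L^p\cap L^\infty$. Then for all $k,N\ge1$ and all normalized $\Psi\in H^s(\R^{dN})$,
\begin{equation}\label{eq:many}
\Big\langle\Psi,\sum_{i=1}^N\Big((-\Delta_{x_i})^s-\frac\alpha{|x_i|^{2s}}+\frac{\Lambda}{\delta_{i,k}^{2s}}\Big)\Psi\Big\rangle\ge\frac{G}{k^{2s/d}}\int_{\R^d}\rho_\Psi^{q}.
\end{equation}
\end{lemma}

\begin{proof}
Let $0\le V\in L^p\cap L^\infty$ and assume first that $N>k$. For almost every $(x_j)_{j\ne i}$, the function $x_i\mapsto\Psi$ belongs to $H^s(\R^d)$. We apply \eqref{eq:LUP} to it with the length function $\delta=\max\{\ell_i,\eps\}$. Note that
$$
\delta(x_i)\ge\delta_{i,k},\qquad W_\delta(x_i)\le\int_{\Omega_i}V^p+\|V\|_\infty^p|B_\eps| .
$$
Integrating over the other variables and letting $\eps\to0$, we get
$$
\Big\langle\Psi,\Big((-\Delta_{x_i})^s-\frac\alpha{|x_i|^{2s}}+\frac{\Lambda}{\delta_{i,k}^{2s}}\Big)\Psi\Big\rangle\ge\Big\langle\Psi,\Big(V(x_i)-L\int_{\Omega_i}V^p\Big)\Psi\Big\rangle .
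$$
If $N\le k$, then $\Omega_i=\R^d$ and the same bound follows from \eqref{eq:dualGN}. We sum over $i$ and use \eqref{eq:cells}. The left side of \eqref{eq:many} is then at least
$$
\int V\rho_\Psi-kL\int V^p=k\int\Big(V\,\frac{\rho_\Psi}k-LV^p\Big).
$$
Take $V=qG(\rho_\Psi/k)^{q-1}\one_{\{\rho_\Psi\le n\}}$. This function is bounded, and it lies in $L^p$ because $(q-1)p=q$ and $\rho_\Psi\in L^1$. By the equality case of \eqref{eq:young}, the last expression equals $Gk^{1-q}\int_{\{\rho_\Psi\le n\}}\rho_\Psi^q$. Let $n\to\infty$.
\end{proof}

\section{Proof of Theorems \ref{thm:1} and \ref{thm:2}}\label{sec:thm12}

\noindent{\bf Step 1: Lower bound.} Lemmas~\ref{lem:LUP} and~\ref{lem:many} give \eqref{eq:many}, and in particular \eqref{eq:kth}. The case $k=1$ shows that $K_{\rm LT}\ge C_{\rm GN}$ and $K_{\rm HLT}\ge C_{\rm HGN}$ for $\lambda\ge\Lambda$. Since $\sum_{j\ne i}|x_i-x_j|^{-2s}\ge k\,\delta_{i,k}^{-2s}$, we have
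\begin{equation}\label{eq:compare}
\sum_{i<j}\frac1{|x_i-x_j|^{2s}}\ge\frac k2\sum_{i=1}^N\frac1{\delta_{i,k}^{2s}} .
\end{equation}
With $k=1$ this gives $C_{\rm LT}\ge C_{\rm GN}$ and $C_{\rm HLT}\ge C_{\rm HGN}$ for $\lambda\ge2\Lambda$.

\medskip\noindent{\bf Step 2: Upper bound.} We use the trial state from \cite{KN}. Let $u,v\in C_c^\infty(\R^d)$ be normalized, and put $\Psi(x_1,x_2)=u(x_1)\,\eps^{d/2}v(\eps(x_2-z))$. As $|z|\to\infty$, the interaction and the Hardy energy of the second particle tend to zero. For either interaction, the quotient of the energy and $\int\rho_\Psi^q$ therefore tends to
$$
\frac{\E[u]-\alpha\int|x|^{-2s}|u|^2+\eps^{2s}\E[v]}{\int|u|^{2q}+\eps^{2s}\int|v|^{2q}} .
$$
Letting $\eps\to0$ and optimizing over $u$ shows that the many-body constants are at most $G$ for every $\lambda$. \qed

\section{Proof of Theorem \ref{thm:3}}\label{sec:thm3}

In this section $\alpha=0$ and $0<s\le1$. We give a second proof of \eqref{eq:LUP} in this range, with control of $\Lambda$.

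By a \emph{partition} we mean a measurable family $(\chi_\omega)$ of bounded Lipschitz functions $\R^d\to[0,\infty)$, indexed by a $\sigma$-finite measure space, such that $\int\chi_\omega^2\,d\omega=1$ and $\Phi:=\int|\nabla\chi_\omega|^2\,d\omega$ is bounded. Part (a) of the next lemma is a case of the operator Jensen inequality \cite{Ha}. Part (b) rests on the fractional IMS formula of \cite{LYau,FLS}. We include the proofs because the dependence on $d$ matters.

\begin{lemma}[IMS bounds]\label{lem:IMS}
Let $(\chi_\omega)$ be a partition and $u\in H^s(\R^d)$.
\begin{itemize}
\item[(a)] If $\Phi\le a$ for a constant $a$, then $\int\E[\chi_\omega u]\,d\omega\le\E[u]+a^s\|u\|_2^2$.
\item[(b)] If $\Phi\le a\delta^{-2}$ for a length function $\delta$ and a constant $a\ge2$, then
$$
\int\E[\chi_\omega u]\,d\omega\le\E[u]+2(4da)^s\int\delta^{-2s}|u|^2 .
$$
\end{itemize}
\end{lemma}

\begin{proof}
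For $s=1$ both claims follow from the IMS identity
\begin{equation}\label{eq:IMS}
\int\|\nabla(\chi_\omega v)\|_2^2\,d\omega=\|\nabla v\|_2^2+\int\Phi|v|^2,\qquad v\in H^1(\R^d).
\end{equation}
Let $s<1$.

(a) For a self-adjoint operator $H\ge0$, the spectral theorem gives
$$
\langle f,H^sf\rangle=\frac{\sin\pi s}{\pi}\int_0^\infty\inf_g\big(\tau\|f-g\|^2+\langle g,Hg\rangle\big)\,\tau^{s-2}\,d\tau ,
$$
since the infimum equals $\langle f,\tau H(\tau+H)^{-1}f\rangle$. Apply this to $H=-\Delta_y$ on $L^2(d\omega\,dy)$ and $f=(\chi_\omega u)$, and restrict the infimum to $g=(\chi_\omega v)$ with $v\in H^1$. By \eqref{eq:IMS} and the same formula for $-\Delta+a$,
$$
\int\E[\chi_\omega u]\,d\omega\le\langle u,(-\Delta+a)^su\rangle\le\E[u]+a^s\|u\|_2^2 .
$$

(b) Let $J(h)=c|h|^{-d-2s}$ be normalized by $\int J(h)(1-\cos(\xi\cdot h))\,dh=|\xi|^{2s}$. Then $\E[u]=\frac12\iint J(y-y')|u(y)-u(y')|^2\,dy\,dy'$. Put
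$$
S(y,y')=\frac12\int(\chi_\omega(y)-\chi_\omega(y'))^2\,d\omega\in[0,1].
$$
Expanding the square, and then using the symmetry of $JS$, we get
\begin{align*}
\int\E[\chi_\omega u]\,d\omega-\E[u]&=\re\iint J(y-y')S(y,y')\overline{u(y)}u(y')\,dy\,dy'\\
&\le\int|u(y)|^2\int J(h)S(y,y+h)\,dh\,dy .
\end{align*}
Fix $y$ and let $\beta=2a/\delta(y)^2$. If $|h|\le\delta(y)/2$, then $\delta\ge\delta(y)/2$ on the segment $[y,y+h]$, so $S\le\beta|h|^2$. Otherwise $\beta|h|^2\ge1$. In both cases $S\le\min\{1,\beta|h|^2\}\le2(1-e^{-\beta|h|^2})$. Finally, if $\xi$ is a centered Gaussian vector with covariance $2\beta I$, then
\[
\int J(h)(1-e^{-\beta|h|^2})\,dh=\mathbb E|\xi|^{2s}\le(2d\beta)^s=(4da)^s\delta(y)^{-2s}.\qedhere
\]
\end{proof}

We first treat a constant length function $\delta\equiv R$, for which $W_R(x)=\int_{B(x,R)}V^p$.

\begin{lemma}[Constant length]\label{lem:const}
Let $\Lambda_0$ be the smallest constant such that
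\begin{equation}\label{eq:const}
(-\Delta)^s+\Lambda_0R^{-2s}\ge V-LW_R
\end{equation}
for all $R>0$ and all $0\le V\in L^p\cap L^\infty$. Then $\Lambda_0\le\Lambda_1:=(2d(d+4))^s$. Moreover, for every $\eps\in(0,1)$,
\begin{equation}\label{eq:L0}
\Lambda_0\le\Big(\frac{(1+\eps)^2}{(1-\eps)^2}\,\frac{d^2}4+\frac{\pi^2}{4\eps^2}\Big)^s+\Lambda_1e^{-\eps^2d/4}.
\end{equation}
\end{lemma}

\begin{proof}
By scaling we may take $R=1$. Write $\E_V[f]=\E[f]-\int V|f|^2$.

\medskip\noindent{\bf Step 1: A rough bound.} Let $\chi_z(y)=c\,(1-4|y-z|^2)_+$, $z\in\R^d$, normalized in $L^2$. This is a partition, and a direct computation gives $\Phi=2d(d+4)$. If $\chi_z(y)\ne0$, then $B(z,1/2)\subset B(y,1)$. Hence \eqref{eq:dualGN} gives $\E_V[\chi_zf]\ge-L\int W_1\chi_z^2|f|^2$. Integrating over $z$ and using Lemma~\ref{lem:IMS}(a), we obtain
\begin{equation}\label{eq:rough}
\E_V[f]\ge-\int(LW_1+\Lambda_1)|f|^2,\qquad f\in H^s(\R^d).
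\end{equation}
This proves $\Lambda_0\le\Lambda_1$.

\medskip\noindent{\bf Step 2: A symmetric coupling.} To prove \eqref{eq:L0} it suffices to test \eqref{eq:const} on a normalized $u\in C_c^\infty(\R^d)$. Put
$$
\kappa_0=\frac d{1-\eps},\qquad\kappa=(1+\eps)\kappa_0,\qquad K(x)=e^{-\kappa|x|},\qquad K_0(x)=e^{-\kappa_0|x|}.
$$
We claim that there is a bounded $g\ge0$, supported in $\Sigma=\supp u$, with
\begin{equation}\label{eq:sink}
g\,(K*g)=|u|^2 .
\end{equation}
Indeed, consider the map $b\mapsto K*(|u|^2/b)\big/\int(|u|^2/b)$ on the closed convex set
$$
\{b\in C(\Sigma):\ e^{-\kappa\operatorname{diam}\Sigma}\le b\le1\}.
$$
It is continuous, it maps the set into itself, and its values are $\kappa$-Lipschitz. By Schauder's theorem it has a fixed point $b$. A suitable multiple of $|u|^2/b$ then solves \eqref{eq:sink}.

The function $\gamma(x,y)=g(x)K(x-y)g(y)$ is a symmetric probability density whose marginals are $|u|^2$. We have $\widehat K(\xi)=c_d\,\kappa(\kappa^2+|\xi|^2)^{-(d+1)/2}$, and similarly for $K_0$. It follows that $\widehat{K_0}\le(1+\eps)^d\widehat K$. Since $(\kappa-\kappa_0)(1-\eps)=\eps d$ and $\langle g,K*g\rangle=1$, Plancherel's theorem gives
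\begin{equation}\label{eq:tail}
\iint_{|x-y|\ge1-\eps}\gamma\le e^{-\eps d}\langle g,K_0*g\rangle\le e^{-\eps d}(1+\eps)^d\le e^{-\eps^2d/4}.
\end{equation}

\medskip\noindent{\bf Step 3: The adapted partition.} For $x\in\R^d$ define
$$
\chi_x(y)=\Big(\frac{g(x)K(x-y)}{(K*g)(y)}\Big)^{1/2}.
$$
These functions are bounded and Lipschitz, $\int\chi_x^2\,dx=1$, and $|\chi_x(y)u(y)|^2=\gamma(x,y)$. The vector $e_x(y)=\nabla_y\log K(x-y)$ has length $\kappa$, and
$$
\nabla\chi_x=\frac12\chi_x\Big(e_x-\int\chi_{x'}^2e_{x'}\,dx'\Big).
$$
A variance is at most the second moment, so $\int|\nabla\chi_x|^2dx\le\kappa^2/4$.

Let $\vartheta=\vartheta(|x-y|)$ equal $0$ for $|x-y|\le1-\eps$, equal $\pi/2$ for $|x-y|\ge1$, and be affine in $|x-y|$ in between. The functions $\chi_x\cos\vartheta$ and $\chi_x\sin\vartheta$, $x\in\R^d$, together form a partition with
$$
\Phi\le a:=\frac{\kappa^2}4+\frac{\pi^2}{4\eps^2}.
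$$
The function $u\chi_x\cos\vartheta$ vanishes outside $B(x,1)$. We apply \eqref{eq:dualGN} to it, and \eqref{eq:rough} to $u\chi_x\sin\vartheta$. By Lemma~\ref{lem:IMS}(a),
$$
\E_V[u]+a^s\ge-\iint\Big(LW_1(x)\cos^2\vartheta+\big(LW_1(y)+\Lambda_1\big)\sin^2\vartheta\Big)\gamma(x,y)\,dx\,dy .
$$
Both $\gamma$ and $\vartheta$ are symmetric in $(x,y)$, so we may replace $W_1(x)$ by $W_1(y)$. By \eqref{eq:tail}, the right side is then at least $-L\int W_1|u|^2-\Lambda_1e^{-\eps^2d/4}$. This proves \eqref{eq:L0}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
{\bf Step 1: Upper bound on $\lambda_c$.} Let $\delta$ be a length function and $0<\eps\le1$. Put
$$
\eta(t)=\sqrt{2/\eps}\,\sin(\pi t/\eps)\one_{[0,\eps]}(t),\qquad \chi_\tau=\eta(\log\delta-\tau),\quad\tau\in\R .
$$
This is a partition with $\Phi\le\pi^2\eps^{-2}\delta^{-2}$. The function $\chi_\tau$ vanishes outside $A_\tau=\{e^\tau\le\delta\le e^{\tau+\eps}\}$. Apply \eqref{eq:const} to $\chi_\tau u$, with $R=e^\tau$ and the potential $V\one_{A_\tau}$. On $A_\tau$ we have $e^{-\eps}\delta\le R\le\delta$. In particular $\int_{B(x,R)\cap A_\tau}V^p\le W_\delta(x)$, and so
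$$
\E[\chi_\tau u]+e^{2s\eps}\Lambda_0\int\delta^{-2s}|\chi_\tau u|^2\ge\int(V-LW_\delta)|\chi_\tau u|^2 .
$$
Integrating over $\tau$ and using Lemma~\ref{lem:IMS}(b), we obtain \eqref{eq:LUP} with
\begin{equation}\label{eq:Lexplicit}
\Lambda=e^{2s\eps}\Lambda_0+2\,(4\pi^2d/\eps^2)^s .
\end{equation}
By Lemma~\ref{lem:many} and Section~\ref{sec:thm12}, Theorem~\ref{thm:1} and \eqref{eq:kth} hold with this $\Lambda$. The choice $\eps=1$, with $\Lambda_0\le\Lambda_1$, gives the value stated after Theorem~\ref{thm:1}. From now on we take $\eps=d^{-1/4}$ in both \eqref{eq:L0} and \eqref{eq:Lexplicit}. Then
$$
\lambda_c\le\Lambda\le(1+o(1))(d/2)^{2s}.
$$

\medskip\noindent{\bf Step 2: Lower bound on $\lambda_c$.} This step only requires $2s<d$. Let $\Psi=u^{\otimes N}$ with a normalized $u\in C_c^\infty(\R^d)$, and put $f=|u|^2$. Then $\int\rho_\Psi^q=N^q\int f^q$, and the kinetic energy is $N\E[u]=o(N^q)$. By the layer cake formula,
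$$
N^{-q}\Big\langle\Psi,\sum_i\delta_i^{-2s}\Psi\Big\rangle=\int f(x)\int_0^\infty\Big[1-\Big(1-\int_{B(x,\tau N^{-1/d})}f\Big)^{N-1}\Big]\frac{2s\,d\tau}{\tau^{1+2s}}\,dx .
$$
The bracket is at most $\min\{1,\|f\|_\infty|B_1|\tau^d\}$, and it converges to $1-e^{-f(x)|B_1|\tau^d}$ as $N\to\infty$. By dominated convergence, the right side tends to $|B_1|^{2s/d}\,\Gamma(1-2s/d)\int f^q$. Hence
$$
K_{\rm LT}(s,d,\lambda)\le\lambda\,|B_1|^{2s/d}\,\Gamma(1-2s/d).
$$
Lieb's sharp Sobolev inequality \cite{Li-HLS} states that
$$
\E[u]\ge\frac{\Gamma(d/2+s)}{\Gamma(d/2-s)}\,|\mathbb S^d|^{2s/d}\,\|u\|_{2d/(d-2s)}^2 ,
$$
where $\mathbb S^d$ is the unit sphere in $\R^{d+1}$. For normalized $u$, H\"older's inequality gives $\int|u|^{2q}\le\|u\|_{2d/(d-2s)}^2$. Also $|\mathbb S^d|\ge|B_1|$, because $\mathbb S^d$ projects onto $B_1$. Therefore
\begin{equation}\label{eq:poisson}
K_{\rm LT}(s,d,\lambda)\le\frac{\lambda}{\lambda_-}\,C_{\rm GN},
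\end{equation}
which proves \eqref{eq:lminus}. By Stirling's formula, $\lambda_-=(1+o(1))(d/2)^{2s}$. Together with Step 1, this gives the asymptotics of $\lambda_c$.

\medskip\noindent{\bf Step 3: All couplings.} For $\lambda\le\Lambda$, the operator in \eqref{eq:nn} is at least $\lambda/\Lambda$ times the same operator at coupling $\Lambda$. With \eqref{eq:poisson} and $K_{\rm LT}\le C_{\rm GN}$ we get
$$
\min\{1,\lambda/\Lambda\}\le K_{\rm LT}/C_{\rm GN}\le\min\{1,\lambda/\lambda_-\}.
$$
This is the claim for $K_{\rm LT}$.

For the pair interaction, use \eqref{eq:compare} and \eqref{eq:kth} with $k=\lceil2\Lambda/\lambda\rceil\le(2\Lambda+1)/\min\{1,\lambda\}$. This gives
$$
C_{\rm LT}/C_{\rm GN}\ge(2\Lambda+1)^{-2s/d}\min\{1,\lambda^{2s/d}\},
$$
and the first factor tends to $1$. For $\lambda\ge1$ the matching upper bound is $C_{\rm LT}\le C_{\rm GN}$. For $\lambda<1$, take $\Psi=u^{\otimes N}$ with $N=\lceil1/\lambda\rceil\ge2$, so that $\lambda(N-1)\le1$. By Hardy's inequality, the expectation of each term $|x_i-x_j|^{-2s}$ is at most $\E[u]/\mathcal C_{s,d}$. Optimizing over $u$, we find
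$$
C_{\rm LT}/C_{\rm GN}\le N^{-2s/d}\Big(1+\frac{\lambda(N-1)}{2\,\mathcal C_{s,d}}\Big)\le\lambda^{2s/d}\Big(1+\frac1{2\,\mathcal C_{s,d}}\Big).
$$
Since $\mathcal C_{s,d}\to\infty$ as $d\to\infty$, the proof is complete.
\end{proof}

\end{document}
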